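\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eq}[1]{(\ref{eq:#1})}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On reflected L\'evy processes with general collapses\\ and two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a L\'evy process that is reflected at the origin and multiplied, at Poisson epochs, by i.i.d.\ random proportions. Boxma, Kella and Perry found its stationary distribution for uniform proportions and spectrally positive input with a finite mean. We allow the proportions to have any distribution. For spectrally positive input we express the stationary distribution, whenever it exists, through two perpetuities. If the jumps in one direction have a rational transform and the others are arbitrary, we obtain it from a finite linear system, which we prove to be nonsingular. For any input whose large negative jumps have a finite mean, we obtain it as a limit of such formulas, with an explicit error bound.
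\end{abstract}

\bigskip
\noindent {\bf AMS Subject Classification (MSC2020):} Primary 60G51; Secondary 60K25.

\section{Introduction}

The subject of this paper is a L\'evy process that is kept nonnegative by reflection and whose level is multiplied, at Poisson epochs, by independent copies of a random variable $U$. Following Boxma, Kella and Perry \cite{BKP}, who describe applications ranging from population dynamics to cash management, we call these events {\em collapses}. The stationary distribution of this process, or of the related recursion $x_n=(U_nx_{n-1}+B_n)^+$, is known in several cases.
\begin{itemize}
\item {\bf Uniform proportions.} Theorem~3 of \cite{BKP} gives the Laplace--Stieltjes transform (LST) when $U$ is uniform on $(0,1)$ and the input is spectrally positive with a finite mean. The method, which solves a first order differential equation, extends to $U\sim\text{Beta}(\theta,1)$. A discrete time counterpart is in \cite{BLMP}.
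\item {\bf Finitely many values.} The recursion is solved by iteration in \cite{BMR} for constant $U$ and in \cite{ABR} for finitely valued $U$, with an exponential negative part of $B_n$. Recently Palmowski and Vlasiou \cite{PV} treated the reflected spectrally positive process with constant and with uniform $U$. For general $U$ the moment formulas of both \cite{BKP} and \cite{PV} contain an undetermined constant. Exit problems for constant $U$ are solved in \cite{PBRP}.
\item {\bf Rational increments.} Huang \cite{Huang} allows a general multiplier when $B_n$ has a rational transform, which restricts both of its tails; see \cite{DF} for variants with dependence. Solutions of this type contain constants that have to be found from a linear system. Unique solvability is not automatic, and for one such system it is left open in \cite{BLMP}.
\item {\bf No upward jumps.} The stationary tail is a ruin probability under stochastic discounting. The formula of Harrison \cite{Harrison} and Paulsen \cite{Paulsen} expresses it through a perpetuity when ruin occurs without overshoot. Otherwise that formula involves the unknown law of the overshoot.
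\end{itemize}

We {\em aim} to determine the stationary distribution without any of the three assumptions of \cite[Theorem~3]{BKP}: uniform proportions, a finite mean, and the absence of negative jumps. The {\em main results} hold for every distribution of $U$ on $[0,1]$ other than the unit mass at one, and are the following.
\begin{itemize}
\item For every spectrally positive input (not a subordinator) for which a stationary level $Z^*$ exists,
\[
E(x-Z^*)^+=E(x-I)^+-\frac{EI^-}{P(J<0)}\,P(J\le x),\qquad x\in\R,
\]
where $I$ and $J$ are two perpetuities whose transforms are given in terms of the L\'evy exponent and the law of $U$. We also obtain the LST of $Z^*$ on $[0,\infty)$ and the atom at zero (Theorem~\ref{thm:sp}).
\item If {\em either} the negative {\em or} the positive jumps have a finite rate and a rational transform, the LST is given by a finite formula involving one matrix, which is always invertible (Theorem~\ref{thm:two}(a),(b)).
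\item If the large negative jumps have a finite mean and the process is stable in the sense of having a stationary law, the same formula converges to the LST as the matrix grows, with an explicit error bound (Theorem~\ref{thm:two}(c)).
\end{itemize}

Two classical ideas are used. One is a last passage decomposition, of the kind that underlies the formulas of Bene\v{s} and Tak\'acs \cite{Takacs} for queues without collapses. The other is the projection method for Wiener--Hopf equations \cite{GF}, together with C\'ea's argument for bounding its error \cite{Cea}. What connects them here is that a collapse contracts the space $L^2(\R)$.

\begin{remark}
Our formulas contain no unknown functions or constants, but they do contain expectations over products of the proportions. These reduce to ordinary integrals only in special cases (Section~\ref{secexample}). When neither side of the L\'evy measure is rational we obtain a limit and not a finite formula. The results of Sections~\ref{secLindley} and~\ref{secstability} and Theorem~\ref{thm:two} also allow $U>1$, provided that $E\sqrt U<1$. This covers the proportional upward jumps suggested in \cite[Remark~1]{BKP}.
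\end{remark}

Section~\ref{secmodel} sets up the model and the associated recursion, which is solved in Section~\ref{secLindley}. Section~\ref{secstability} links the solution to the continuous time process and gives the stability condition. Spectrally positive input is treated in Section~\ref{secspectral} and two-sided input in Section~\ref{sectwo}. Section~\ref{secexample} contains examples, including a derivation of the formulas of \cite{BKP} and \cite{PV} from ours.

\section{The model}
\label{secmodel}

We write $x^+=\max(x,0)$ and $x^-=(-x)^+$, and $\sim$ for equality in distribution. Let $X$ be a c\`adl\`ag L\'evy process with $X_0=0$, L\'evy measure $\nu$ and exponent $\varphi(z)=\log Ee^{-zX_1}$. Let $T_1<T_2<\cdots$ be the epochs of a Poisson process $N$ of rate $\lambda>0$, and put $T_0=0$ and $\tau=T_1$. Let $U,U_1,U_2,\ldots$ be i.i.d.\ and nonnegative, and put $\Pi_n=U_1\cdots U_n$, $\Pi_0=1$. The processes $X$ and $N$, the proportions and the initial level $Z_0\ge0$ are independent. Throughout we assume that
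\begin{equation}\label{eq:rho}
\rho:=E\sqrt U<1 .
\end{equation}
For $U\in[0,1]$ this only says that $P(U=1)<1$. The process $Z$ is defined by $Z_{T_n}=U_nZ_{T_n-}$ for $n\ge1$ and
\begin{equation}\label{eq:Z}
Z_t=\max\Big(Z_{T_n}+X_t-X_{T_n},\ \sup_{T_n\le s\le t}(X_t-X_s)\Big),\qquad T_n\le t<T_{n+1}.
\end{equation}

For $n\ge0$ set
\[
V_n=\sup_{T_n\le t\le T_{n+1}}(X_t-X_{T_n}),\qquad Y_{n+1}=V_n-(X_{T_{n+1}}-X_{T_n}).
\]
By the Wiener--Hopf factorization (\cite[Chapter~VI]{Bertoin}, \cite[Section~45]{Sato}), $V_n$ and $Y_{n+1}$ are independent and infinitely divisible, and $Y_{n+1}\sim-\inf_{s\le\tau}X_s$. So $(U_n)$, $(V_n)$ and $(Y_n)$ are three independent i.i.d.\ sequences. We write $U,V,Y$ for independent generic copies, and
\begin{equation}\label{eq:r}
w(z)=Ee^{-zV},\qquad r(z)=Ee^{-zX_\tau}=w(z)\,Ee^{zY}=\frac{\lambda}{\lambda-\varphi(z)} .
\end{equation}
The function $r$ is defined when $s=\re z\ge0$ and $Ee^{sY}<\infty$. As in \cite[Section~3]{BKP}, let
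\begin{equation}\label{eq:S}
S_n=\sum_{i=1}^n\Pi_{i-1}(U_iV_i-Y_i),\qquad M=\sup_{n\ge0}S_n,\qquad Z^*=V_0+M ,
\end{equation}
with $S_0=0$. Then $M\sim(U(V+M)-Y)^+$, with independent variables on the right. We shall see in Section~\ref{secstability} that $Z^*$ has the limiting distribution of $Z$. Its LST is $f(\alpha)=Ee^{-\alpha Z^*}$.

Let $\bar F_Y(y)=P(Y>y)$ for $y\ge0$ and $\bar F_Y(y)=0$ for $y<0$, and define $\bar F_V$ likewise. Two conditions will appear:
\[
\text{(H)}\quad\int_0^\infty \bar F_Y(y)^2\,dy<\infty,\qquad\qquad
\text{(S)}\quad\sum_{n\ge0}\Pi_nV_n<\infty\ \text{ a.s.}
\]
Since $E\sqrt{\Pi_n}=\rho^n$, the sequence $\Pi_n$ a.s.\ decays geometrically. By the Borel--Cantelli lemma, it follows that
\begin{equation}\label{eq:BC}
\sum_n\Pi_n\xi_n<\infty\ \text{ a.s.\ whenever $\xi_n\ge0$ are i.i.d.\ with $E\log^+\xi_n<\infty$.}
\end{equation}
Under (H) the function $y\bar F_Y(y)^2$ is bounded, so that $E\log^+Y<\infty$ and
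\[
R:=\sum_{i\ge0}\Pi_iY_{i+1}<\infty\quad\text{a.s.}
\]
Hence, under (H), $M$ is a.s.\ finite if and only if (S) holds. In that case $S_n$ converges a.s.\ to a finite limit $S$, and
\begin{equation}\label{eq:I}
I_n:=\sum_{i=0}^n\Pi_i(V_i-Y_{i+1})=V_0+S_n-\Pi_nY_{n+1}\ \longrightarrow\ I:=V_0+S .
\end{equation}
The perpetuity $I$ describes the steady state of the process with collapses but {\em without} reflection.

\section{Solution of the Lindley-style recursion}
\label{secLindley}

In this section $(U_n)$, $(V_n)$ and $(Y_n)$ may be any three independent i.i.d.\ sequences of nonnegative random variables satisfying \eq{rho}. We work in the real space $L^2(\R)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. With $B=UV-Y$, define
\begin{equation}\label{eq:K}
Ku(y)=E\Big[u\Big(\frac{y+B}{U}\Big);\,U>0\Big],\qquad G=\sum_{n\ge0}K^n .
\end{equation}
Conditioning on $(U_1,V_1,Y_1)$ shows by induction that
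\begin{equation}\label{eq:Kn}
K^nu(y)=E\Big[u\Big(\frac{y+S_n}{\Pi_n}\Big);\,\Pi_n>0\Big].
\end{equation}

\begin{lemma}\label{lem:coercive}
We have $\|K\|\le\rho$. Hence $G=(1-K)^{-1}$ is bounded, and
\begin{equation}\label{eq:coercive}
\langle g,Gg\rangle\ge(1-\rho)\|Gg\|^2,\qquad g\in L^2(\R).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $U>0$ and $B$, the function $y\mapsto u((y+B)/U)$ has norm $\sqrt U\,\|u\|$. Minkowski's integral inequality gives $\|Ku\|\le\rho\|u\|$. For $u=Gg$ we have $g=u-Ku$, so that $\langle g,u\rangle=\|u\|^2-\langle Ku,u\rangle\ge(1-\rho)\|u\|^2$.
\end{proof}

The next lemma compares the supremum of $S_n$ with its limit. Put
\begin{equation}\label{eq:k}
k(y)=E\bar F_Y(y+UZ^*)\quad(y\ge0),\qquad k(y)=0\quad(y<0),
\end{equation}
where $U$ and $Z^*$ are independent. Under (H), $k\in L^2(\R)$ because $0\le k\le\bar F_Y$.

\begin{lemma}\label{lem:last}
Assume {\rm(H)} and {\rm(S)}. For every real $x$,
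\begin{equation}\label{eq:last}
P(S<x\le M)=\sum_{n\ge0}E\Big[k\Big(\frac{S_n-x}{\Pi_n}\Big);\,\Pi_n>0\Big]=Gk(-x).
\end{equation}
In particular, $Gk(y)=P(S<-y)$ for $y\ge0$.
\end{lemma}

\begin{proof}
Let $M^{(n)}$ be constructed from $(U_i,V_i,Y_i)_{i>n}$ in the way that $M$ is constructed from $(U_i,V_i,Y_i)_{i>0}$. Put $\bar S_n=\sup_{j\ge n}S_j$. Then $\bar S_n=\max(S_n,\bar S_{n+1})$ and
\[
\bar S_{n+1}=S_n-\Pi_n\Delta_n,\qquad\text{where }\ \Delta_n=Y_{n+1}-U_{n+1}\big(V_{n+1}+M^{(n+1)}\big).
\]
Thus the interval $(\bar S_{n+1},\bar S_n]$ equals $(S_n-\Pi_n\Delta_n,S_n]$, both being empty if $\Pi_n\Delta_n\le0$. Since $\bar S_n$ decreases from $\bar S_0=M$ to $S$, these intervals form a partition of $(S,M]$. Therefore
\[
1_{\{S<x\le M\}}=\sum_{n\ge0}1_{\{\Pi_n>0,\ 0\le(S_n-x)/\Pi_n<\Delta_n\}} .
\]
Now $\Delta_n$ is independent of $(S_n,\Pi_n)$, and $P(\Delta_n>y)=k(y)$ for $y\ge0$. Taking expectations and using \eq{Kn} gives \eq{last}. The last claim holds because $M\ge0$.
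\end{proof}

The lemma provides an equation for $k$ on the half line, with a right hand side that does not involve the reflection. We solve it by projection.

By an {\em exponential space} $\cE$ we mean the real span of the real and imaginary parts of the functions
\[
y^le^{-\beta_qy}\,1_{\{y\ge0\}},\qquad 0\le l<n_q,\quad 1\le q\le q_0,
\]
where $\re\beta_q>0$. Such a space is finite dimensional, and the binomial formula shows that it has the following property.
\begin{quote}
(E) If $\eta\in\cE$ and $\Theta\ge0$ is a finite random variable, then the function $y\mapsto E\eta(y+\Theta)1_{\{y\ge0\}}$ belongs to $\cE$.
\end{quote}
A nonnegative random variable has a rational LST if and only if its tail function lies in some exponential space. Its law then consists of a possible atom at zero and a density in the same space.

Given a basis $\eta_1,\ldots,\eta_m$ of $\cE$, define
\begin{equation}\label{eq:a}
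a_j(x)=G\eta_j(-x)=\sum_{n\ge0}E\Big[\eta_j\Big(\frac{S_n-x}{\Pi_n}\Big);\,\Pi_n>0\Big],
\end{equation}
and define a matrix $A$ and column vectors $b$ and $\mu$ by
\begin{equation}\label{eq:Ab}
A_{jl}=\langle\eta_j,G\eta_l\rangle,\qquad b_j=\int_0^\infty\eta_j(y)P(S<-y)\,dy,\qquad \mu_j=\int_0^\infty\eta_j(y)\,dy .
\end{equation}
The vector $b$ is only used under (H) and (S). We write $a(x)$ for the row vector $(a_1(x),\ldots,a_m(x))$, and
\[
\varepsilon(\cE)=\min_{\eta\in\cE}\|\bar F_Y-\eta\| .
\]

\begin{theorem}\label{thm:rec}
For every exponential space $\cE$ the matrix $A$ is invertible.
\begin{enumerate}
\item[\rm(a)] Under {\rm(H)} and {\rm(S)},
\begin{equation}\label{eq:err}
\left(\int_\R\big(P(M>x)-P(S>x)-a(x)A^{-1}b\big)^2dx\right)^{1/2}\le\frac{\varepsilon(\cE)}{1-\rho}.
\end{equation}
In particular, if $\bar F_Y\in\cE$, then $P(M>x)=P(S>x)+a(x)A^{-1}b$ for almost every $x\in\R$.
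\item[\rm(b)] If $\bar F_V\in\cE$, then, whatever the law of $Y$, $M$ is a.s.\ finite and $P(M>x)=a(x)A^{-1}\mu$ for almost every $x>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $c\in\R^m$ is nonzero, then $g=\sum c_j\eta_j\ne0$, so that $Gg\ne0$. By \eq{coercive}, $c^{\mathsf T}Ac=\langle g,Gg\rangle>0$. Hence $A$ is invertible.

(a) Let $\eta\in\cE$ attain $\varepsilon(\cE)$ and put $\eta^*(y)=E\eta(y+UZ^*)1_{\{y\ge0\}}$. By (E), $\eta^*\in\cE$. By \eq{k} and Minkowski's inequality,
\[
\|k-\eta^*\|\le E\left(\int_{UZ^*}^\infty(\bar F_Y(y)-\eta(y))^2dy\right)^{1/2}\le\varepsilon(\cE).
\]
Let $c=A^{-1}b$, $k_\cE=\sum c_j\eta_j$ and $u=G(k-k_\cE)$. Lemma~\ref{lem:last} gives
\[
\langle\eta_j,Gk\rangle=b_j=(Ac)_j=\langle\eta_j,Gk_\cE\rangle ,
\]
so $u$ is orthogonal to $\cE$. Consequently, by \eq{coercive},
\[
(1-\rho)\|u\|^2\le\langle k-k_\cE,u\rangle=\langle k-\eta^*,u\rangle\le\varepsilon(\cE)\|u\| .
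\]
By \eq{last}, $u(-x)=P(M>x)-P(S>x)-a(x)c$ for almost every $x$. This proves \eq{err}.

(b) Let $\chi_-$ and $\chi_+$ be the indicators of $(-\infty,0)$ and $[0,\infty)$. Formula \eq{K} also defines $K\chi_+$. Put $M_n=\max_{j\le n}S_j$ and $u_n(y)=\chi_-(y)P(M_n>-y)$, so that $u_0=0$. We have $M_{n+1}\sim(B+UM_n)^+$ with $M_n$ independent of $(U,B)$, and $B\le0$ when $U=0$. Moreover, $P(M_n>-t)=u_n(t)+\chi_+(t)$ for $t\ne0$, and $P(y+B=0)=0$ for all but countably many $y$. Hence, almost everywhere,
\begin{equation}\label{eq:un}
u_{n+1}=\chi_-K(u_n+\chi_+).
\end{equation}

Let $c=A^{-1}\mu$, $g=\sum c_j\eta_j$ and $v=Gg$. Then $\langle\eta,v\rangle=\int_0^\infty\eta(t)\,dt$ for every $\eta\in\cE$. Let $p\in\cE$ be the density of $V$ on $(0,\infty)$. For $z<0$ the function $p(\cdot-z)\chi_+$ lies in $\cE$ by (E). Therefore
\[
E(\chi_+v)(V+z)=\int_0^\infty v(t)p(t-z)\,dt=\int_0^\infty p(t-z)\,dt=E\chi_+(V+z).
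\]
An atom of $V$ at zero contributes to neither side, and $E|\chi_+v|(V+z)\le\|v\|\|p\|$. For $y<0$ and $U>0$ we have $(y+B)/U=V+z$, where $z=(y-Y)/U$ is negative and independent of $V$. Conditioning on $(U,Y)$ thus yields $\chi_-K(\chi_+v)=\chi_-K\chi_+$. Since $v=g+Kv$ and $\chi_-g=0$, it follows that
\[
\chi_-v=\chi_-K(\chi_-v+\chi_+).
\]
Subtracting \eq{un} and using Lemma~\ref{lem:coercive}, we get $\|\chi_-v-u_n\|\le\rho^n\|v\|$. But $u_n(-x)$ increases to $P(M>x)$ for $x>0$. Hence $P(M>x)=v(-x)=a(x)c$ for almost every $x>0$. This function is square integrable, so $P(M=\infty)=0$.
\end{proof}

\begin{remark}
Part (a) remains true, with the same proof, if $U_iV_i$ is replaced by any $D_i\ge0$ such that the pairs $(U_i,D_i)$ are i.i.d.\ and independent of $(Y_i)$. Condition (S) becomes $\sum\Pi_{i-1}D_i<\infty$, and $UZ^*$ becomes $D+UM$. It therefore gives the stationary law of $x_n=(U_nx_{n-1}+D_n-Y_n)^+$ for arbitrary $(U,D)$ satisfying \eq{rho} and this condition, and for $Y$ with a rational LST. The third model of \cite{BLMP} is the case of uniform $U$, independent of $D$, and exponential $Y$.
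\end{remark}

\section{Stability in continuous time}
\label{secstability}

We return to the model of Section~\ref{secmodel}. The following lemma rests on standard time reversal and perpetuity arguments; compare \cite[Section~4]{BKP}, \cite{PV} and \cite{GM}. We include a proof because we do not assume finite means.

\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item[\rm(a)] For any $Z_0$, $Z_t$ converges in distribution on $[0,\infty]$ to $Z^*$. A stationary distribution exists if and only if $M$ is a.s.\ finite. It is then unique and is the law of $Z^*$.
\item[\rm(b)] Condition {\rm(H)} holds if $\int_{(-\infty,-1)}|x|\,\nu(dx)<\infty$. Under {\rm(H)}, a stationary distribution exists if and only if {\rm(S)} holds.
\item[\rm(c)] Condition {\rm(S)} holds if $\int_{(1,\infty)}\log x\,\nu(dx)<\infty$. When $E\log U>-\infty$, this is also necessary for {\rm(S)}.
\end{enumerate}
\end{lemma}

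\begin{proof}
(a) Let $Q_{s,t}$ be the level at time $t$ of the process with the same input and collapses, but without reflection, started from zero at time $s$. Induction on $N_t$ in \eq{Z} gives
\begin{equation}\label{eq:Zsup}
Z_t=\max\Big(Z_0\Pi_{N_t}+Q_{0,t},\ \sup_{0\le s\le t}Q_{s,t}\Big).
\end{equation}
Hence $0\le Z_t-\sup_{s\le t}Q_{s,t}\le Z_0\Pi_{N_t}\to0$ a.s. Reversing time on $[0,t]$ preserves the joint law of the increments of $X$ and the marked Poisson process. It follows that
\[
\sup_{0\le s\le t}Q_{s,t}\sim\sup_{0\le s\le t}Q_s,\qquad\text{where }\ Q_s=\sum_{i\ge0}\Pi_i\big(X_{\min(s,T_{i+1})}-X_{\min(s,T_i)}\big).
\]
The supremum of $Q$ over $[T_n,T_{n+1}]$ equals $\sum_{i<n}\Pi_i(V_i-Y_{i+1})+\Pi_nV_n=V_0+S_n$. So $\sup_{s\le t}Q_s$ increases to $Z^*$, which proves the convergence. A stationary law must coincide with this limit. Conversely, $Z_t$ depends continuously on $Z_0$ by \eq{Zsup}, so a proper limit law is stationary.

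(b) Write $X=X'+X^{\uparrow}-X^{\downarrow}$, where $X^{\uparrow}$ and $-X^{\downarrow}$ collect the jumps larger than $1$ and smaller than $-1$. By Doob's inequality, $\xi=\sup_{s\le\tau}|X'_s|$ has a finite mean. Since $-\inf_{s\le\tau}X_s\le\xi+X^{\downarrow}_\tau$, the assumption gives $EY<\infty$, and hence (H). The second claim follows from (a) and Section~\ref{secmodel}.

(c) We have $V_0\le\xi+X^{\uparrow}_\tau$, and subadditivity gives
\[
E\log(1+X^{\uparrow}_\tau)\le\frac1\lambda\int_{(1,\infty)}\log(1+x)\,\nu(dx).
\]
So the integral condition implies $E\log^+V<\infty$, and (S) follows from \eq{BC}.

Now let the integral be infinite. Let $\sigma$ and $\zeta$ be the time and size of the first jump of $X^{\uparrow}$. Then $E\log\zeta=\infty$, $\zeta$ is independent of $(\sigma,X_{\sigma-},\tau)$, and $V_0\ge X_{\sigma-}+\zeta$ on $\{\sigma<\tau\}$. Hence $E\log^+V=\infty$, and $\limsup V_n^{1/n}=\infty$ a.s. If $E\log U>-\infty$, then $\Pi_n^{1/n}\to e^{E\log U}>0$ a.s., and (S) fails.
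\end{proof}

\section{The case of spectrally positive input}
\label{secspectral}

If $U\in[0,1]$, discarding the epochs with $U_n=1$ does not change $Z$ and only replaces $\lambda$ by $\lambda P(U<1)$. So for genuine collapses there is no loss in assuming $P(U<1)=1$, as we do in this section. We first record an estimate that holds for any $X$.

\begin{lemma}\label{lem:exp}
Let $P(U<1)=1$ and $\Sigma=\sum_{n\ge0}\Pi_n$. Then $Ee^{C\Sigma}<\infty$ for every $C>0$. If $s>0$ and $C=\log Ee^{sY}<\infty$, then $E[e^{sR}\,|\,U_1,U_2,\ldots]\le e^{C\Sigma}$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $e^CP(U>\delta)<1$. Let $n_0=0$ and let $n_1<n_2<\cdots$ be the indices $n$ with $U_n\le\delta$. Then $\Sigma\le\sum_{j\ge0}\delta^j(n_{j+1}-n_j)$. The gaps are i.i.d.\ geometric with $Ee^{Cn_1}<\infty$, and Jensen's inequality gives
\[
Ee^{C\Sigma}\le\prod_{j\ge0}\big(Ee^{Cn_1}\big)^{\delta^j}<\infty .
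\]
The second claim follows from $Ee^{stY}\le e^{Ct}$ for $t\in[0,1]$, again by Jensen's inequality.
\end{proof}

Now let $X$ have no negative jumps and not be a subordinator. Let $\alpha_\lambda$ be the positive root of $\varphi(\alpha)=\lambda$. It is classical (see \cite[Chapter~VII]{Bertoin}) that $Y\sim\exp(\alpha_\lambda)$, so that (H) holds and
\begin{equation}\label{eq:w}
w(\alpha)=\frac{1-\alpha/\alpha_\lambda}{1-\varphi(\alpha)/\lambda}.
\end{equation}
Also, $d=\lim_{\alpha\to\infty}\varphi(\alpha)/\alpha$ exists in $(0,\infty]$. It is finite exactly when $X$ has bounded variation, and then $-d$ is the drift.

Besides $I$ we need a random variable $J$ whose law is given by
\begin{equation}\label{eq:J}
Eh(J)=(1-EU)\sum_{n\ge0}E[\Pi_nh(I_n)] .
\end{equation}
This is the law of the perpetuity $I$ when the distribution of $U$ is replaced by $u\,P(U\in du)$ together with an atom of size $1-EU$ at zero.

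Assume (S). The variables $-I_n$ and $-I$ are at most $R$. We may therefore condition on the proportions and use Lemma~\ref{lem:exp} and dominated convergence. For $0\le\re z<\alpha_\lambda$ this gives
\begin{align}
\Phi(z)&:=Ee^{-zI}=E\prod_{i=0}^\infty r(z\Pi_i),\label{eq:Phi}\\
\Psi(z)&:=Ee^{-zJ}=(1-EU)\sum_{n=0}^\infty E\Big[\Pi_n\prod_{i=0}^nr(z\Pi_i)\Big].\label{eq:Psi}
\end{align}
The series converges absolutely because $E[\Sigma e^{C\Sigma}]<\infty$. In particular, \eq{Phi} and \eq{Psi} give the characteristic functions of $I$ and $J$.

\begin{theorem}\label{thm:sp}
Let $X$ be spectrally positive and not a subordinator, and let $U$ have any distribution on $[0,1)$. Assume that $Z$ has a stationary distribution, that is, {\rm(S)} holds. Then
\begin{equation}\label{eq:kappa}
\kappa:=\frac{EI^-}{P(J<0)}=\lim_{\alpha\uparrow\alpha_\lambda}\frac{\Phi(\alpha)}{\alpha\Psi(\alpha)}
\end{equation}
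is finite and positive, and
\begin{align}
E(x-Z^*)^+&=E(x-I)^+-\kappa P(J\le x), && x\in\R,\label{eq:dist}\\
f(\alpha)&=Ee^{-\alpha I^+}-\kappa\alpha\,E[e^{-\alpha J};J\ge0], && \alpha\ge0,\label{eq:fall}\\
f(\alpha)&=\Phi(\alpha)-\kappa\alpha\Psi(\alpha), && 0\le\alpha<\alpha_\lambda.\label{eq:fstrip}
\end{align}
Moreover, $P(Z^*=0)=\lambda(1-EU)\kappa/d$, which is read as zero when $d=\infty$.
\end{theorem}

\begin{proof}
By \eq{k}, $k(y)=k_0e^{-\alpha_\lambda y}$ for $y\ge0$, where $k_0=Ef(\alpha_\lambda U)\in(0,1]$. Put
\[
\kappa'=\frac{k_0}{\alpha_\lambda(1-EU)} .
\]
Let $h\ge0$ be measurable. Multiply \eq{last} by $h(V_0+x)$, integrate over $x$, substitute $x=S_n-\Pi_ny$, and average over $V_0$, which is independent of all the other variables. This gives
\[
E\int_I^{Z^*}h(x)\,dx=\sum_{n\ge0}E\Big[\Pi_n\int_0^\infty h(V_0+S_n-\Pi_ny)\,k(y)\,dy\Big].
\]
Now $k$ is $k_0/\alpha_\lambda$ times the density of $Y_{n+1}$, and $Y_{n+1}$ is independent of $(V_0,S_n,\Pi_n)$. By \eq{I} and \eq{J},
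\begin{equation}\label{eq:master}
E\int_I^{Z^*}h(x)\,dx=\frac{k_0}{\alpha_\lambda}\sum_{n\ge0}E[\Pi_nh(I_n)]=\kappa'\,Eh(J).
\end{equation}

Take $h=1_{(-\infty,0)}$. Since $Z^*\ge\max(I,0)$, we obtain $EI^-=\kappa'P(J<0)$. Furthermore, $P(J<0)\ge(1-EU)P(V<Y)>0$. Hence $\kappa'=EI^-/P(J<0)=\kappa$. The choices $h(t)=1_{\{t\le x\}}$, $h(t)=\alpha e^{-\alpha t}1_{\{t\ge0\}}$ and $h(t)=\alpha e^{-\alpha t}$ in \eq{master} give \eq{dist}, \eq{fall} and \eq{fstrip}.

Since $0\le f\le1$, \eq{fstrip} implies that
\begin{equation}\label{eq:bounds}
\frac{\Phi(\alpha)-1}{\alpha\Psi(\alpha)}\le\kappa\le\frac{\Phi(\alpha)}{\alpha\Psi(\alpha)},\qquad 0<\alpha<\alpha_\lambda .
\end{equation}
As $\alpha\uparrow\alpha_\lambda$ we have $\Psi(\alpha)\ge(1-EU)r(\alpha)\to\infty$, which proves the limit in \eq{kappa}.

Finally, $P(M=0)=P(Y\ge UZ^*)=k_0$, and \eq{w} gives $P(V=0)=\lim_{\alpha\to\infty}w(\alpha)=\lambda/(\alpha_\lambda d)$. Their product is $P(Z^*=0)$.
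\end{proof}

\begin{remark}
The proof shows that $Ef(\alpha_\lambda U)=\alpha_\lambda(1-EU)\kappa$. This is the constant that is left undetermined, for general $U$, in the moment recursions of \cite[Lemma~2]{BKP} and \cite{PV}. Taking $h=1$ in \eq{master} gives $\kappa=E(Z^*-I)$, which is finite even when $Z^*$ has no mean. Every $\alpha\in(0,\alpha_\lambda)$ yields the two-sided bound \eq{bounds}.
\end{remark}

\section{The case of two-sided input}
\label{sectwo}

Let $X$ now be a general L\'evy process, and assume only \eq{rho}. Lewis and Mordecki \cite{LM} showed that $V$ has a rational LST whenever the restriction of $\nu$ to $(0,\infty)$ is finite and has a rational Laplace transform. Applied to $-X$, their result says the same about $Y$ and the negative jumps. The poles are obtained from the roots of $\varphi(z)=\lambda$ in the corresponding half plane. Phase-type jumps are a special case.

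For an exponential space $\cE$, with $a$, $A$, $b$ and $\mu$ as in \eq{a} and \eq{Ab}, put
\[
\tilde a(\alpha)=\alpha\int_0^\infty e^{-\alpha x}a(x)\,dx,\qquad
f_\cE(\alpha)=w(\alpha)\Big(Ee^{-\alpha S^+}-\tilde a(\alpha)A^{-1}b\Big).
\]

\begin{theorem}\label{thm:two}
Let $X$ be a L\'evy process, let $U\ge0$ satisfy $E\sqrt U<1$, and let $\alpha>0$.
\begin{enumerate}
\item[\rm(a)] Suppose that $Y$ has a rational LST and that $Z$ has a stationary distribution. Then $f(\alpha)=f_\cE(\alpha)$ for any exponential space $\cE$ containing $\bar F_Y$.
\item[\rm(b)] Suppose that $V$ has a rational LST. Then $Z$ has a stationary distribution, and for any exponential space $\cE$ containing $\bar F_V$,
\[
f(\alpha)=w(\alpha)\big(1-\tilde a(\alpha)A^{-1}\mu\big).
\]
\item[\rm(c)] Suppose that {\rm(H)} holds and that $Z$ has a stationary distribution. Then, for every exponential space $\cE$,
\[
|f(\alpha)-f_\cE(\alpha)|\le\sqrt{\frac\alpha2}\;\frac{\varepsilon(\cE)}{1-\rho}.
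\]
In particular, $f(\alpha)=\lim_{m\to\infty}f_{\cE_m}(\alpha)$, where $\cE_m$ is spanned by the functions $e^{-y},\ldots,e^{-my}$ on $[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $f(\alpha)=w(\alpha)Ee^{-\alpha M}$ and $Ee^{-\alpha M}=1-\alpha\int_0^\infty e^{-\alpha x}P(M>x)\,dx$. The latter identity also holds with $S^+$ in place of $M$. Part (b) now follows from Theorem~\ref{thm:rec}(b) and Lemma~\ref{lem:stab}(a).

In part (c), condition (S) holds by Lemma~\ref{lem:stab}(b). The bound follows from \eq{err} and the Cauchy--Schwarz inequality, since $w(\alpha)\le1$ and $\alpha e^{-\alpha x}$ has norm $\sqrt{\alpha/2}$ in $L^2(0,\infty)$. The union of the spaces $\cE_m$ is dense in $L^2(0,\infty)$, by the substitution $t=e^{-y}$ and the Weierstrass theorem. Hence $\varepsilon(\cE_m)\to0$. Part (a) is the case $\varepsilon(\cE)=0$ of (c).
\end{proof}

It remains to express the ingredients in terms of $r$, $w$ and the law of $U$. Let $\beta=\min_q\re\beta_q$, where the $\beta_q$ are the exponents of $\cE$. For $\re z<\beta$ put $\hat\eta_j(z)=\int_0^\infty e^{zy}\eta_j(y)\,dy$, which is a rational function, and define
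\begin{equation}\label{eq:Psij}
\Psi_j(z)=\sum_{n=0}^\infty E\Big[\Pi_n\,\hat\eta_j(z\Pi_n)\,w(z\Pi_n)\prod_{i=0}^{n-1}r(z\Pi_i)\Big].
\end{equation}
Note that $w$ has no zeros in $\re z\ge0$, because $V$ is infinitely divisible.

\begin{lemma}\label{lem:transforms}
Let $P(U<1)=1$, $0\le s<\beta$, $Ee^{sY}<\infty$ and $\re z=s$. Then
\begin{equation}\label{eq:aj}
\int_\R e^{-zx}a_j(x)\,dx=\frac{\Psi_j(z)}{w(z)} .
\end{equation}
Assume also {\rm(H)} and {\rm(S)}. Then $Ee^{-zS}=\Phi(z)/w(z)$, with $\Phi$ given by \eq{Phi}. If $s>0$, then
\begin{equation}\label{eq:line}
A_{jl}=\frac1{2\pi\mathrm i}\int_{\re z=s}\hat\eta_j(-z)\frac{\Psi_l(z)}{w(z)}\,dz,\qquad
b_j=\frac1{2\pi\mathrm i}\int_{\re z=s}\hat\eta_j(-z)\frac{\Phi(z)}{z\,w(z)}\,dz .
\end{equation}
If $\bar F_Y\in\cE$, then, with $c=A^{-1}b$,
\begin{equation}\label{eq:ftwo}
f(z)=\Phi(z)-z\sum_{j=1}^mc_j\Psi_j(z),\qquad 0\le\re z<\beta .
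\end{equation}
\end{lemma}

\begin{proof}
Consider the random function $x\mapsto e^{-sx}\eta_j((S_n-x)/\Pi_n)$. Substitute $x=S_n-\Pi_ny$ and use $\Pi_n\le1$ and $-S_n\le R$. Its $L^1$ and $L^2$ norms are then at most constant multiples of $\Pi_ne^{sR}$ and $\sqrt{\Pi_n}\,e^{sR}$, where $e^{sR}$ is read as $1$ if $s=0$. By Lemma~\ref{lem:exp} and the Cauchy--Schwarz inequality, the expectations of both bounds are $O((EU)^{n/2})$. Hence $e^{-sx}a_j(x)$ belongs to $L^1\cap L^2$, and Fubini's theorem gives
\[
\int_\R e^{-zx}a_j(x)\,dx=\sum_{n\ge0}E\big[\Pi_n\,\hat\eta_j(z\Pi_n)\,e^{-zS_n}\big].
\]
Given the proportions, $e^{-z(V_0+S_n)}$ has mean $w(z\Pi_n)\prod_{i<n}r(z\Pi_i)$. This proves \eq{aj}. The formula for $Ee^{-zS}$ follows from $I=V_0+S$, as in \eq{Phi}.

For $s>0$ the function $e^{-sx}P(S<x)$ is bounded by $Ee^{-sS}$ and integrable, and $\int_\R e^{-zx}P(S<x)\,dx=Ee^{-zS}/z$. Since
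\[
A_{jl}=\int_\R\eta_j(-x)a_l(x)\,dx,\qquad b_j=\int_\R\eta_j(-x)P(S<x)\,dx ,
\]
Parseval's identity gives \eq{line}.

Finally, let $\bar F_Y\in\cE$. Then $Ee^{sY}<\infty$ for all $s<\beta$, and $P(S<x\le M)=a(x)c$ almost everywhere, by Theorem~\ref{thm:rec}(a). Multiplying by $ze^{-zx}$ and integrating gives
\[
Ee^{-zS}-Ee^{-zM}=z\sum_jc_j\frac{\Psi_j(z)}{w(z)} ,
\]
which is \eq{ftwo}.
\end{proof}

The choice $s=0$ in the lemma is available for every $X$. It determines the functions $a_j$ and the law of $S$ by Fourier inversion, and so covers parts (b) and (c) of Theorem~\ref{thm:two}.

\section{Examples}
\label{secexample}

In the first two subsections we assume $P(U<1)=1$ and (S). Conditioning on $U_1$ in \eq{Phi}, \eq{Psi} and \eq{Psij} gives
\begin{equation}\label{eq:fe}
\begin{gathered}
\Phi(\alpha)=r(\alpha)E\Phi(\alpha U),\qquad
\Psi(\alpha)=r(\alpha)\big(1-EU+E[U\Psi(\alpha U)]\big),\\
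\Psi_j(\alpha)=\hat\eta_j(\alpha)w(\alpha)+r(\alpha)E[U\Psi_j(\alpha U)] .
\end{gathered}
\end{equation}
These functions are continuous, including at zero, by dominated convergence.

\subsection{Proportions bounded away from one}

Let $X$ be as in Theorem~\ref{thm:sp} and let $U\le\delta$ for some $\delta<1$. By \eq{fe}, the factor $r(\alpha)$ cancels in \eq{kappa}, and
\begin{equation}\label{eq:away}
\kappa=\frac{E\Phi(\alpha_\lambda U)}{\alpha_\lambda\big(1-EU+E[U\Psi(\alpha_\lambda U)]\big)} .
\end{equation}
For constant $U$, \eq{fstrip} and \eq{away} are the product formula of \cite{PV}. Formula \eq{away} is also what one obtains by iterating the stationary equation and substituting the root $\alpha_\lambda$.

That method does not extend to general $U$. Indeed, $\Phi(\alpha)\ge r(\alpha)Ee^{-\alpha_\lambda I^+}$ and $r(\alpha)\ge w(\alpha_\lambda)/(1-\alpha/\alpha_\lambda)$. So the numerator in \eq{away} is infinite whenever $E(1-U)^{-1}=\infty$, for instance for any density that is bounded below near one. Theorem~\ref{thm:sp} has no such restriction.

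\subsection{Beta proportions}

Let $U\sim\text{Beta}(\theta,1)$, and let $Y$ have a rational LST. By Lemma~\ref{lem:stab}, a stationary distribution exists if and only if $\int_{(1,\infty)}\log x\,\nu(dx)<\infty$. Below, $\alpha$ ranges over $[0,\beta)$, with $\beta=\alpha_\lambda$ in the spectrally positive case.

The positive function $H(\alpha)=E\Phi(\alpha U)=\theta\alpha^{-\theta}\int_0^\alpha x^{\theta-1}\Phi(x)\,dx$ satisfies $\alpha H'=\theta(r-1)H$ by \eq{fe}, and $H(0+)=1$. Hence the following improper integral converges, and
\[
\Phi=re^{\Lambda},\qquad\text{where }\ \Lambda(\alpha)=\theta\int_0^\alpha\frac{\varphi(y)}{y(\lambda-\varphi(y))}\,dy .
\]

Suppose first that $X$ is as in Theorem~\ref{thm:sp}. By \eq{fe}, the function $H_0=\alpha\Psi/r$ satisfies $H_0'=1+\Lambda'H_0$ and $H_0(0+)=0$. So $\alpha\Psi=re^\Lambda g$, where $g(\alpha)=\int_0^\alpha e^{-\Lambda(x)}dx$. Theorem~\ref{thm:sp} now gives $\kappa=1/g(\alpha_\lambda)$ and
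\[
f(\alpha)=r(\alpha)e^{\Lambda(\alpha)}\Big(1-\frac{g(\alpha)}{g(\alpha_\lambda)}\Big),\qquad
P(Z^*=0)=\frac{\lambda}{(1+\theta)\,d\,g(\alpha_\lambda)} .
\]
For $\theta=1$ this is the distribution found in \cite[Theorem~3]{BKP}, with the finite mean replaced by the necessary and sufficient logarithmic condition.

Now allow negative jumps, and take $\cE$ containing $\bar F_Y$. The function $H_j(\alpha)=\alpha E[U\Psi_j(\alpha U)]$ satisfies $H_j'=\theta\hat\eta_jw+\Lambda'H_j$ and $H_j(0+)=0$. Put $\gamma=w\sum_jc_j\hat\eta_j$, where $c=A^{-1}b$. Then \eq{ftwo} becomes
\[
f(\alpha)=r(\alpha)e^{\Lambda(\alpha)}\Big(1-\theta\int_0^\alpha\gamma(x)e^{-\Lambda(x)}dx\Big)-\alpha\gamma(\alpha),
\]
which extends the formula of \cite{BKP} to two-sided input.

\subsection{Bases of real exponentials}

Take $\eta_j(y)=e^{-\beta_jy}1_{\{y\ge0\}}$ with distinct $\beta_j>0$. This is the basis for Theorem~\ref{thm:two}(a) or (b) when the poles are real and simple. With $\beta_j=j$ it is the basis in Theorem~\ref{thm:two}(c), for any input. Integrating in \eq{Ab} gives $\mu_j=1/\beta_j$ and
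\[
A_{jl}=\sum_{n\ge0}E\left[\frac{\Pi_n}{\beta_j\Pi_n+\beta_l}\,e^{-\beta_jS_n^--\beta_lS_n^+/\Pi_n};\,\Pi_n>0\right],\qquad
b_j=\frac{1-Ee^{-\beta_jS^-}}{\beta_j}.
\]
The term $n=0$ is the Cauchy matrix $1/(\beta_j+\beta_l)$. By Lemma~\ref{lem:coercive}, the $n$th term is at most $\rho^n/(2\sqrt{\beta_j\beta_l})$, so the series converges geometrically for every admissible $U$.

\end{document}
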